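\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\I}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}

\title{\v Sapovalov elements in Type A from the Casimir operator.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musson expressed the \v Sapovalov elements of $\fgl(m)$, and those of $\fgl(m,n)$ for an arbitrary Borel subalgebra, as sums over subsets of an interval. We obtain these formulas from one short argument, see Theorem \ref{main}. The sum is produced by a polynomial in the split Casimir operator, acting on the tensor product of a Verma module with the defining representation. This polynomial is a module endomorphism, so the highest weight property can be read off in the defining representation. No terms have to be cancelled, and no cases according to parity arise.
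\end{abstract}

\noindent
\ref{s1} \v Sapovalov elements: definition and background.\\
\ref{s2} The formula and its proof.\\
\ref{s3} The three cases in Type A.\\
\ref{s4} Hessenberg determinants.

\section{\v Sapovalov elements: definition and background.}\label{s1}

Let $V$ be a vector superspace over a field of characteristic zero, with homogeneous basis $u_1,\ldots,u_N$, where $N\ge 2$. Suppose that $m$ of these vectors are even and $n$ are odd. They may come in any order, and $n=0$ is allowed. Put $s_i=1$ if $u_i$ is even and $s_i=-1$ if $u_i$ is odd. Let $\fg=\fgl(V)=\fgl(m,n)$, with matrix units $e_{ij}$, and let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be the decomposition into strictly lower triangular, diagonal and strictly upper triangular matrices. Choosing the order of the basis amounts to choosing the Borel subalgebra $\fb=\fh\oplus\fn^+$.

Write $[j]=\{1,\ldots,j\}$. Let $\eps_i$ be the weight of $u_i$, set $(\eps_i,\eps_j)=s_i\delta_{ij}$, and define $h_\beta\in\fh$ by $\lambda(h_\beta)=(\lambda,\beta)$. We view $U(\fh)$ as the algebra of polynomial functions on $\fh^*$. The simple roots are $\alpha_k=\eps_k-\eps_{k+1}$, and the Weyl vector $\rho$ satisfies $(\rho,\alpha_k)=(\alpha_k,\alpha_k)/2=(s_k+s_{k+1})/2$. For $j\in[N]$ put $\beta_j=\eps_1-\eps_j$ and
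\begin{equation}\label{a}
a_j=h_{\beta_j}+(\rho,\beta_j)-\tfrac12(\beta_j,\beta_j)=h_{\beta_j}+\sum_{1<i<j}s_i .
\end{equation}
Let $\eta=\beta_N$ be the highest root, and let $\cH_\eta\subset\fh^*$ be the hyperplane $a_N=0$, that is $(\lambda+\rho,\eta)=(\eta,\eta)/2$.

Let $\I_j$ be the set of subsets of $[j]$ that contain $1$ and $j$. For $I=\{i_0>i_1>\cdots>i_p\}$ put
\[ f_I=e_{i_0i_1}e_{i_1i_2}\cdots e_{i_{p-1}i_p}, \]
an empty product being $1$. The $f_I$ with $I\in\I_N$ form a PBW basis of the weight space $U(\fn^-)^{-\eta}$. An element $\theta=\sum_{I\in\I_N}f_IH_I$, with $H_I\in U(\fh)$ and $H_{[N]}=1$, is a {\it \v Sapovalov element for the pair $(\eta,1)$} if
\begin{equation}\label{def}
\fn^+\theta\subseteq U(\fg)a_N+U(\fg)\fn^+ .
\end{equation}
Let $v_\lambda$ be the highest weight vector of the Verma module $M(\lambda)$. Then \eqref{def} is equivalent to
\begin{equation}\label{def2}
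\fn^+\theta v_\lambda=0\quad\mbox{for all }\lambda\in\cH_\eta .
\end{equation}
Indeed, for $e\in\fn^+$ write $e\theta\equiv\sum x_ig_i$ modulo $U(\fg)\fn^+$, with $x_i\in U(\fn^-)$ linearly independent and $g_i\in U(\fh)$. Both conditions say that every $g_i$ is divisible by $a_N$. Note that $\theta v_\lambda\neq0$, since $H_{[N]}=1$.

As in \cite{M1}, nothing is lost by treating only the highest root. A positive root $\eps_p-\eps_q$ is the highest root of the general linear subalgebra on the indices $p,\ldots,q$, and the $e_{k,k+1}$ outside this subalgebra supercommute with its negative root vectors.

\medskip
These elements originate in \cite{Sh}. For $\fgl(m)$ the explicit formulas go back to the lowering operators of Nagel and Moshinsky \cite{NM} and the determinants of Carter and Lusztig \cite{CL}. Kujawa \cite{K} developed lowering operators for $GL(m|n)$ with an arbitrary order of the basis. For odd roots and the distinguished Borel subalgebra, Musson gave determinantal formulas in \cite{M2}, and Liu, Luo and Wang \cite{LLW} gave a sum over subsets. The results we reprove are Theorems 2.3, 2.6 and 3.7 of Musson's paper \cite{M1}, which concern $\fgl(m)$, the distinguished Borel subalgebra of $\fgl(m,n)$, and an arbitrary Borel subalgebra. The proofs in \cite{LLW} and \cite{M1} commute each simple root vector through the monomials $f_I$, and collect the resulting terms in groups that cancel. For an arbitrary Borel subalgebra this takes five lemmas and six cases. Another approach, for all simple Lie algebras and their quantum groups, is due to Mudrov \cite{Md}. He too tensors a Verma module with an auxiliary module and uses the Casimir tensor. He obtains $\theta$ as a residue of a matrix element of the inverse \v Sapovalov form, at generic points of the hyperplane.

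The proof below moves no root vector through a monomial, and has no denominators or genericity assumptions. Its ingredients are known. The triangular action of the split Casimir operator on $M(\mu)\otimes V$ is standard in the study of translation functors, see for example \cite{CR} Section 7.4. Products of its shifts occur in the characteristic identities and projection operators of Bracken, Green and Gould, surveyed in \cite{Mo}. The idea of using such a product to map one end of a filtration to the other appears in the work of Ellers and Murray \cite{EM}, extended by Lyle and Mathas \cite{LM}, where Jucys--Murphy elements give homomorphisms between Specht modules. Our contribution is to observe that for Verma modules this construction gives the formulas of \cite{M1} term by term, for all Borel subalgebras at once.

\section{The formula and its proof.}\label{s2}

The goal of this Section is Theorem \ref{main}. For $j\in[N]$ define
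\begin{equation}\label{theta}
t_j=s_ja_j,\qquad \Theta_j=\sum_{I\in\I_j}f_I\prod_{k\in[j]\setminus I}t_k .
\end{equation}
Thus $\Theta_1=1$. For $j>1$, sorting the sets $I$ by their second largest element $i$ gives
\begin{equation}\label{rec}
\Theta_j=\sum_{i<j}e_{ji}\,\Theta_i\,t_{i+1}\cdots t_{j-1}.
\end{equation}

Fix any $\lambda\in\fh^*$. Let $v$ be the highest weight vector of $M(\lambda-\eps_1)$, taken to be even, and set
\[ W=M(\lambda-\eps_1)\otimes V,\qquad w_j=s_j\,v\otimes u_j . \]
Then $w_1$ has weight $\lambda$ and is killed by $\fn^+$. For $0\neq x\in U(\fn^-)$, the $u_1$-component of $xw_1$ is $s_1\,xv\otimes u_1\ne0$. So $v_\lambda\mapsto w_1$ embeds $M(\lambda)$ in $W$ as a $U(\fg)$-module, and we identify $v_\lambda$ with $w_1$.

\begin{lemma}\label{D}
There are commuting $U(\fg)$-module endomorphisms $D_1,\ldots,D_N$ of $W$ such that
\begin{itemize}
\item[\rm(a)] $D_jw_j=\sum_{i<j}e_{ji}w_i$,
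\item[\rm(b)] $D_jw_1=t_j(\lambda)w_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The split Casimir element $\Omega=\sum_{i,j}s_i\,e_{ji}\otimes e_{ij}$ is even and $\fg$-invariant, because under the isomorphism $\fg\otimes\fg\cong\operatorname{End}(V\otimes V)$ it is the signed interchange of the two factors. Hence its action on $W$ commutes with $U(\fg)$. Since $v$ is even,
\[ \Omega(v\otimes u_j)=\sum_i s_i\,e_{ji}v\otimes u_i . \]
The $i$th term is zero if $i>j$, and is $(\lambda-\eps_1,\eps_j)\,v\otimes u_j$ if $i=j$. If $i<j$ it is $e_{ji}w_i-s_i\,v\otimes u_j$, by the Leibniz rule. Thus
\[ (\Omega-c_j)(v\otimes u_j)=\sum_{i<j}e_{ji}w_i,\quad\mbox{where}\quad c_j=(\lambda-\eps_1,\eps_j)-\sum_{i<j}s_i . \]
This is (a) for $D_j=s_j(\Omega-c_j)$. The case $j=1$ says that $\Omega w_1=c_1w_1$, and (b) follows because $c_1-c_j=a_j(\lambda)$ by \eqref{a}.
\end{proof}

\begin{theorem}\label{main}
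For every $\lambda\in\fh^*$ we have $e_{k,k+1}\Theta_Nv_\lambda=0$ for $k\in[N-2]$, and
\[ e_{N-1,N}\Theta_Nv_\lambda=s_{N-1}\,a_N(\lambda)\,\Theta_{N-1}v_\lambda . \]
Hence $\Theta_Nv_\lambda$ is a highest weight vector when $\lambda\in\cH_\eta$, and $\Theta_N$ is a \v Sapovalov element for the pair $(\eta,1)$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{key}
D_2\cdots D_j\,w_j=\Theta_jw_1\qquad\mbox{for }j\in[N].
\end{equation}
For $j=1$ both sides are $w_1$. For $j>1$, use in turn Lemma \ref{D} (a), induction, and Lemma \ref{D} (b) with \eqref{rec}:
\[
D_2\cdots D_j\,w_j=\sum_{i<j}e_{ji}\,D_2\cdots D_{j-1}\,w_i
=\sum_{i<j}e_{ji}\,\Theta_i\,D_{i+1}\cdots D_{j-1}\,w_1=\Theta_jw_1 .
\]
This proves the claim. As the $D_j$ commute with $\fg$ and $\fn^+v=0$, we get
\[ e_{k,k+1}\Theta_Nw_1=s_N\,D_2\cdots D_N\,(v\otimes e_{k,k+1}u_N). \]
This is zero if $k<N-1$. If $k=N-1$, then by \eqref{key} and Lemma \ref{D} (b) it equals
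\[ s_{N-1}s_N\,D_N\Theta_{N-1}w_1=s_{N-1}\,a_N(\lambda)\,\Theta_{N-1}w_1 . \]
Since the $e_{k,k+1}$ generate $\fn^+$, condition \eqref{def2} holds. Finally the coefficient of $f_{[N]}$ in $\Theta_N$ is $1$.
\end{proof}

\begin{remark}
The proof explains where the formula comes from. The vectors $w_j$ generate the successive factors $M(\lambda-\beta_j)$ of a Verma flag of $W$, and $\Omega$ acts on these factors by the scalars $c_j$. So the coefficients $t_j(\lambda)$ are, up to sign, differences of eigenvalues. The hyperplane $\cH_\eta$ is the locus where the first and last eigenvalues coincide. There $D_2\cdots D_N$ kills $w_1,\ldots,w_{N-1}$, and induces the \v Sapovalov map from the top factor $M(\lambda-\eta)$ to the bottom factor $M(\lambda)$.
\end{remark}

\section{The three cases in Type A.}\label{s3}

We now recover the statements of \cite{M1} exactly, including their assertions about weights outside $\cH_\eta$. The monomials $f_I$ are the same as in that paper, so only the linear factors have to be compared.

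\subsection{The Lie algebra $\fgl(m)$.}

Here $N=m$ and all $s_i=1$, so for $k>1$
\[ t_k=h_{\eps_1-\eps_k}+(\rho,\eps_1-\eps_k)-1 . \]
This is the factor, called $h_{k-1}$ in \cite{M1}, that is attached there to an index $k\notin I$. Thus Theorem \ref{main} contains both assertions of \cite{M1} Theorem 2.3.

\subsection{The distinguished Borel subalgebra of $\fgl(m,n)$.}

Suppose that $m,n\ge1$ and that $u_1,\ldots,u_m$ are the even basis vectors. Write $\delta_i=\eps_{m+i}$, so that $\eta=\eps_1-\delta_n$. The element in \cite{M1} Theorem 2.6 is $\Theta'=\sum_{I\in\I_N}f_I\prod_{k\in[N]\setminus I}t'_k$, where
\[
t'_k=\begin{cases}
h_{\eps_1-\eps_k}+(\rho,\eps_1-\eps_k)-1=a_k & \mbox{if } 1<k\le m,\\
h_{\delta_{k-m}-\delta_n}+(\rho,\delta_{k-m}-\delta_n)=a_N-a_k & \mbox{if } m<k<N.
\end{cases}
\]
The second equality on each line follows from \eqref{a}, since $(\beta_k,\beta_k)$ is $2$ on the first line and $0$ on the second, and $(\eta,\eta)=0$. For $\theta=\sum f_IH_I$ we write $\theta(\lambda)=\sum H_I(\lambda)f_I\in U(\fn^-)$.

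\begin{corollary}\label{dist}
The element $\Theta'$ is a \v Sapovalov element for the pair $(\eta,1)$. Moreover $\Theta'v_\lambda$ is a highest weight vector for the even part $\fg_0$, for every $\lambda\in\fh^*$.
\end{corollary}

\begin{proof}
Put $\nu=\lambda-a_N(\lambda)(\eps_1+\cdots+\eps_m)$. Then $a_k(\nu)=a_k(\lambda)$ for $k\le m$, and $a_k(\nu)=a_k(\lambda)-a_N(\lambda)$ for $k>m$. Therefore $\nu\in\cH_\eta$ and $\Theta'(\lambda)=\Theta_N(\nu)$. If $\lambda\in\cH_\eta$ then $\nu=\lambda$, so Theorem \ref{main} gives the first assertion.

The $e_{l+1,l}$ generate $U(\fn^-)$, and $[e_{k,k+1},e_{l+1,l}]$ is $s_kh_{\alpha_k}$ if $l=k$ and zero otherwise. So when $M(\lambda)$ is identified with $U(\fn^-)$, the action of $e_{k,k+1}$ depends on $\lambda$ only through $(\lambda,\alpha_k)$. For $k\neq m$ we have $(\lambda,\alpha_k)=(\nu,\alpha_k)$. Hence $e_{k,k+1}\Theta_Nv_\nu=0$ gives $e_{k,k+1}\Theta'v_\lambda=0$. These $\alpha_k$ are the simple roots of $\fg_0$.
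\end{proof}

\subsection{The other Borel subalgebras of $\fgl(m,n)$.}

In \cite{M1} Section 3 the Borel subalgebra is given by a shuffle of the even and odd indices. List the basis of $V$ in the order of the shuffle. The assumption made there, that $\eta$ is the highest root and is odd and positive for the distinguished Borel subalgebra, means that $s_1=1$ and $s_N=-1$. The factor attached there to the index in position $k+1$ is by definition
\begin{equation}\label{mus}
(-1)^{i(k+1)}\bigl(h_{\alpha_1}+\cdots+h_{\alpha_k}-\ell(k)-\bar i(k)\bigr).
\end{equation}
Here $i(k)$ counts the odd roots among $\alpha_1,\ldots,\alpha_{k-1}$, and $\bar i(k)\in\{0,1\}$ is its residue modulo $2$. The integer $\ell(k)$ is the number of roots of $\fgl(n)$ in the same list, minus the number of roots of $\fgl(m)$. In our notation
\[ (-1)^{i(k)}=s_k,\qquad \bar i(k)=\tfrac12(s_1-s_k),\qquad \ell(k)=-\tfrac12\sum_{j<k}(s_j+s_{j+1}). \]
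So $-\ell(k)-\bar i(k)=s_2+\cdots+s_k$, and \eqref{mus} equals $s_{k+1}a_{k+1}=t_{k+1}$. Thus the element in \cite{M1} Theorem 3.7 is $\Theta_N$, and that result is the case $s_1=1$, $s_N=-1$ of Theorem \ref{main}. Since Theorem \ref{main} has no condition on $s_1$ and $s_N$, it also covers the even roots of an arbitrary Borel subalgebra, which are not treated in \cite{M1}.

\section{Hessenberg determinants.}\label{s4}

The determinantal versions of these results, \cite{M1} Theorems 4.5 and 4.9, now follow by a formal expansion, as they do in that paper. For scalars $b_2,\ldots,b_{N-1}$ consider the matrix
\[
B=\begin{bmatrix}
e_{N,N-1}&e_{N,N-2}&\cdots&e_{N,2}&e_{N,1}\\
-b_{N-1}&e_{N-1,N-2}&\cdots&e_{N-1,2}&e_{N-1,1}\\
0&-b_{N-2}&\cdots&e_{N-2,2}&e_{N-2,1}\\
\vdots&\vdots&\ddots&\vdots&\vdots\\
0&0&\cdots&-b_2&e_{2,1}
\end{bmatrix}.
\]
In $\det B$ the factors of each term are written in the order of their columns.

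\begin{corollary}
If $\lambda\in\cH_\eta$ and $b_k=t_k(\lambda)$ for $1<k<N$, then $\det B=\Theta_N(\lambda)$. In particular $(\det B)v_\lambda$ is a highest weight vector of weight $\lambda-\eta$ in $M(\lambda)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} it is enough to show that $\det B=\sum_{I\in\I_N}f_I\prod_{k\in[N]\setminus I}b_k$, with the $e_{ij}$ regarded as free noncommuting variables. This is clear for $N=2$. For $N>2$, expansion down the first column gives
\[ \det B=e_{N,N-1}\det B'+b_{N-1}\det B'', \]
where $B'$ and $B''$ are the matrices of the same form on the index sets $[N-1]$ and $[N]\setminus\{N-1\}$. By induction the first term is the sum over the sets $I$ containing $N-1$, and the second is the sum over the remaining sets.
\end{proof}

\end{document}
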